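# Exact annealing and an unavoidable soft spin glass in the coherent Ising machine with a hidden solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coherent Ising machine (CIM) searches for Ising ground states by raising the laser gain of a network of soft spins. For Sherrington-Kirkpatrick couplings with ferromagnetic bias $J_0$, a replica calculation predicts that the ferromagnetic global minimum turns into a soft spin glass at small $J_0$, and directly into a rigid spin glass at large $J_0$. We treat this problem rigorously and show that the direct transition does not exist. We first characterize the replica-symmetric region exactly. We then prove that for every $J_0$ the spin glass begins with an interval of gains in which replica symmetry is fully broken and the Hessian spectral density vanishes at zero as a square root. At large $J_0$ this transition occurs at an effective single-spin stiffness of order $e^{-J_0^2}/J_0$, which makes it easy to miss numerically. Finally, we prove that for $J_0>1$, annealing at a size-independent rate finds the exact global minimum at every gain up to the first zero of the replicon.

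## I. Analog optimization beyond the replica method

Analog Ising machines embed a combinatorial problem in a continuous energy landscape, which they deform during the search. In the CIM [1] the deformation is controlled by the laser gain. The performance of the machine depends on whether the minima it follows remain global, and on whether they have soft directions along which spins can rearrange.

For the Sherrington-Kirkpatrick (SK) model, replica calculations predict that global minima pass from a soft, gapless glass to a rigid, gapped one [2]. Related phases are described in [3]. Ghimenti, Sriram, Yamamura, Mabuchi and Ganguli [4] added a ferromagnetic bias, which hides a preferred configuration in the couplings. They found two ways for the ferromagnet to end. At small bias the replicon vanishes and a soft glass follows. At large bias the effective potential becomes a double well while the replicon is still stable, and a rigid glass follows at once. Both mechanisms had appeared for anharmonic oscillators with random stiffness [5,6]. Simulations in [4] also indicate that annealing stays close to the global minimum.

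In this work we prove that only the first mechanism operates in the CIM, so the phase diagram of [4] must be modified. We also prove the predicted marginality at the onset of the glass, and show that annealing is exact in the ferromagnet.

Our starting point is the Parisi formula for bounded soft spins of Chen and Panchenko [7]. The unbiased quartic ground-state energy is covered by Chen and Sen [8]. We use a martingale form of the formula, following [9,10], and optimality conditions of the type developed in [11]. Gaps in the Parisi measure were recently excluded for Ising spins by Lopatto [12] and H.-B. Chen [13]. We borrow from [12] the reduction to the sign of a third derivative, and the idea of bounding the field through marginality. The inequality needed for quartic spins is different and is proved here. Gaussian comparison was used for spiked matrices in [14] and for local convexity in [15].

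Section II defines the model and Sec. III states the results. Sections IV and V describe global minima and their Hessians. Section VI establishes the phase diagram and Sec. VII treats the dynamics. Technical proofs are in the appendices.

## II. Model

The energy of $x\in\mathbb R^N$ at gain $a$ is

$$E(x)=\sum_iV(x_i)-\frac12x\cdot Jx-\frac{J_0}{2N}\Big(\sum_ix_i\Big)^2,\qquad V(x)=\frac{x^4}4-\frac{ax^2}2. \tag{1}$$

Here $J$ is symmetric, with independent centered Gaussian entries of variance $(1+\delta_{ij})/N$. We take $J_0>0$. The case $J_0=0$ is obtained by setting the fields $h$ and $\eta$ below to zero. The Hessian is $H(x)=\nabla^2E(x)$, and the machine evolves by $\dot x=-\nabla E(x)$.

The energy is convex for $a<a_0$, where $a_0=-2$ if $J_0\le1$ and $a_0=-J_0-1/J_0$ if $J_0>1$ [16]. We assume $a>a_0$ throughout. The letter $K$ denotes constants independent of $N$.

## III. Heuristics and phase diagram for global minima

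With $Z$ a standard Gaussian, the replica-symmetric (RS) equations are

$$u^3+cu=\sqrt q\,Z+J_0m,\qquad q=\mathbb Eu^2>0,\qquad m=\mathbb Eu,\qquad c=-a-\chi,\qquad \chi=\frac{\mathbb E[uZ]}{\sqrt q}. \tag{2}$$

The root $u$ has the sign of the right-hand side. The effective potential is a single well if the stiffness $c$ is positive, and a double well if $c<0$. Define

$$Y=\frac1{3u^2+c},\qquad \Lambda=\mathbb EY^2 .$$

The replicon of [4] is $\Lambda-1$. We call a solution *stable* if $c>0$ and $\Lambda\le1$, and *marginal* if $c>0$ and $\Lambda=1$.

If $p$ is the Gaussian density of the local field, then

$$\Lambda=\int \frac{p(u^3+cu)}{3u^2+c}\,du\sim\frac{\pi p(0)}{\sqrt{3c}}\qquad(c\downarrow0).$$

Thus $\Lambda$ reaches $1$ before double wells can form, however small $p(0)$ is. In [5] the stiffness is random, and averaging over it removes this divergence. In the CIM all spins have the same gain.

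This suggests that a soft glass always intervenes. To prove it, we must also exclude first-order transitions and gapped glasses with finitely many steps of replica symmetry breaking.

Section IV associates to each limit of global minima a *Parisi state*. It consists of a stiffness $c$, a limiting spin $u$, and a nondecreasing order parameter $\gamma$ on $[0,q)$. The state is *replica symmetric* if $\gamma=0$. It is *rigid* if $c<0$, in which case $|u|\ge\sqrt{-c}$.

**Theorem 1 (ferromagnet).** Equations (2) have at most one solution with $m>0$, and none if $J_0\le1$. If this solution exists and is stable, every Parisi state is replica symmetric, with spin law that of $\pm u$. Otherwise no Parisi state is replica symmetric.

For $J_0>1$ there are $a_{\rm sg}\in(-2,0)$ and $\delta>0$ such that the solution is stable on $(a_0,a_{\rm sg}]$, is marginal at $a_{\rm sg}$, and has $c>0$ and $\Lambda>1$ on $(a_{\rm sg},a_{\rm sg}+\delta)$.

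For $J_0\le1$ we set $a_{\rm sg}=-2$.

**Theorem 2 (soft spin glass).** Consider a point of the $(a,J_0)$ plane where the RS solution is marginal, or a point with $a=-2$ and $J_0\le1$. In a neighborhood of it, every Parisi state with $\gamma\ne0$ has the following properties.

1. The stiffness $c$ is positive.
2. The support of $d\gamma$ is an interval $[s_{\min},q)$ with $s_{\min}<q$.
3. The limiting Hessian density has lower edge $0$, and
$$\rho(\lambda)\sim\frac1\pi\sqrt{\frac{\lambda}{\mathbb EY^3}}\qquad(\lambda\downarrow0). \tag{3}$$

In particular, for every $J_0$ these properties hold on an interval of gains $(a_{\rm sg},a_{\rm sg}+\delta)$. The ferromagnet and the rigid glass have no common boundary.

**Theorem 3 (annealing).** Let $J_0>1$ and $a_0<a_1<-2$. Let $a_2>a_1$ be such that the RS solution has $c>0$ and $\Lambda<1$ on $[a_1,a_2]$. There are $\delta,r_0,K>0$ such that the following holds with probability tending to one.

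1. For all $a\in[a_1,a_2]$, the energy has exactly two global minima $\pm x^*(a)$, and $H(x^*(a))\succeq\delta$.
2. At gain $a_1$, the dynamics converges to $\pm x^*(a_1)$ from Lebesgue-almost every initial condition.
3. Let $0<r\le r_0$. If, after a long enough wait at $a_1$, the gain is raised to $a_2$ with $0\le\dot a\le r$, then $\min_\pm\|x(t)\mp x^*(a(t))\|^2\le KrN$ throughout. Once the gain is held at $a_2$, the state converges exponentially to a global minimum.

## IV. Variational description of global minima

Let $B$ be a Brownian motion. Let $\mathcal F_s$ be generated by $B$ up to time $s$ and one independent uniform variable. For $u\in L^4(\mathcal F_q)$ define

$$u_s=\mathbb E[u|\mathcal F_s],\qquad \Gamma(s)=\mathbb Eu_s^2,\qquad f(s)=\Gamma(s)-s,\qquad G(t)=\int_t^qf(s)\,ds .$$

Call $(q,u)$ *admissible* if $G\ge0$ on $[0,q]$. This forces $\mathbb Eu^2\ge q$. Set

$$\mathcal E(q,u)=\mathbb E[uB_q-V(u)]+\tfrac12J_0(\mathbb Eu)^2 .$$

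The multipliers for the constraint are a number $\chi\ge0$ and a nonnegative, nondecreasing, right-continuous, integrable function $\gamma$ on $[0,q)$. Put $c=-a-\chi$, $U(y)=y^4/4+cy^2/2$ and $\Psi(x)=\max_y[xy-U(y)]$. The Parisi equation and its diffusion are

$$\partial_s\Phi=-\tfrac12\big[\partial_x^2\Phi+\gamma(\partial_x\Phi)^2\big],\quad \Phi(q,\cdot)=\Psi,\qquad dX_s=\gamma\,\partial_x\Phi\,ds+dB_s,\quad X_0=h .$$

We write $\Phi_k=\partial_x^k\Phi(s,X_s)$, and let $S\subset[0,q)$ be the support of $d\gamma$, which includes a mass $\gamma(0)$ at $0$. Finally,

$$\mathcal P=\Phi(0,h)-\frac{\chi q}2-\frac12\int_0^qs\gamma\,ds,\qquad W(q,h)=\min_{\chi,\gamma}\mathcal P .$$

A *Parisi state* is a quadruple $(q,h,\chi,\gamma)$ in which $(q,h)$ maximizes $W-h^2/2J_0$, the pair $(\chi,\gamma)$ minimizes $\mathcal P$, and $u=\Psi'(X_q)$ satisfies $\mathbb Eu^2=q>0$.

**Proposition 4.**

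(a) Almost surely,
$$-\frac1N\min E\to e:=\max_{\rm admissible}\mathcal E=\max_{q,h}\Big[W-\frac{h^2}{2J_0}\Big]>0 .$$
Every weak limit point of the empirical spin distribution of global minima is the law of $u$ in a Parisi state.

(b) In a Parisi state, $(q,u)$ is admissible and maximizes $\mathcal E$. One has $h=J_0\mathbb Eu$, $e=\mathbb Eu^4/4$ and $\Gamma'=\mathbb E\Phi_2^2$. Moreover,

$$G=f=0\quad\text{and}\quad\Gamma'\le1\quad\text{on }S, \tag{4}$$

$$\mathbb E[uB_q]=\chi q+\int_0^qs\gamma\,ds,\qquad \mathbb E\Phi_2(s)=\chi+\int_s^q\gamma-\gamma(s)f(s). \tag{5}$$

(c) In a Parisi state with $c-\int_s^q\gamma\ge c_0>0$, the derivatives $\partial_x^k\Phi$, $2\le k\le5$, are bounded on $[s,q]\times\mathbb R$ by a constant depending only on $c_0$.

The proof is in Appendix A. Evaluating (5) at $\min S$, or using its first identity if $\gamma=0$, gives

$$\chi+\|\gamma\|_1\le1. \tag{6}$$

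If $c>0$, part (c) applies near $q$. Let $s\to q$ in (5), along $S$ if $S$ accumulates at $q$. Using also $f(q)=0$ and $G\ge0$, we get

$$\mathbb EY=\chi,\qquad\Lambda=\Gamma'(q)\le1 . \tag{7}$$

## V. The spectrum of the Hessian

The calculation in [4] neglects correlations between the global minimum and $J$. This is justified by an estimate that holds for all configurations at once.

Fix a finite set of real numbers. For a diagonal matrix $D$ with entries in this set, the mean spectral distribution of $D-J$ approaches the free convolution of that of $D$ with the semicircle law, uniformly in $D$ [17]. Deviations of fixed size have probability $e^{-\Omega(N^2)}$ [18]. There are only $e^{O(N)}$ such matrices, so almost surely the approximation holds for all of them.

If $\sum_i x_i^4\le KN$, the matrix $H(x)$ differs from one such $D-J$ by a matrix of small norm plus a matrix of small relative rank. Hence in a Parisi state the limiting spectrum is the free convolution of the law of $V''(u)$ with the semicircle law.

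Let $d=\operatorname{ess\,inf}V''(u)\ge-a$. By Biane's description of this convolution [19], its lower edge is $\sup_{\omega<d}\zeta(\omega)$, where

$$\zeta(\omega)=\omega-\mathbb E\frac1{V''(u)-\omega}.$$

Its density is $\rho(\lambda)=\operatorname{Im}\omega/\pi$, where $\zeta(\omega)=\lambda$.

If $c>0$, then $\chi<d$ and $V''(u)-\chi=1/Y$. By (7),

$$\zeta(\chi)=0,\qquad\zeta'(\chi)=1-\Lambda,\qquad\zeta''(\chi)=-2\mathbb EY^3. \tag{8}$$

The function $\zeta$ is concave and is analytic near $\chi$. Therefore the spectrum is gapped if $\Lambda<1$, and obeys (3) if $\Lambda=1$.

A gapped rigid phase does exist. For $a>1$ we have $c\le-a$, so $d\ge3|c|-a>2$ and the lower edge is at least $d-2>0$.

## VI. The structure of global minima

### A. Ferromagnetic phase

For a random variable $u$ defined jointly with $Z$, set

$$F(u)=\|u\|_2\,\mathbb E[uZ]+\tfrac12J_0(\mathbb Eu)^2-\mathbb EV(u).$$

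Its stationarity conditions are (2). Appendix B proves the following.

**Lemma 5.** Among $u$ with $\mathbb Eu\ge0$, the functional $F$ has a unique maximizer $u^*(Z)$. It solves (2), and every maximizing sequence converges to it in $L^2$. Any solution of (2) with $m>0$ equals $u^*$ and has a nonsingular Jacobian. There is no such solution if $J_0\le1$.

*Proof of Theorem 1.* Take $Z=\pm B_q/\sqrt q$. Since $q\le\mathbb Eu^2$, every admissible pair satisfies $\mathcal E(q,u)\le F(u)$ for one of the signs. In a Parisi state, $\mathcal E=F$ with the plus sign.

Suppose $u$ solves (2), with coefficients $b_k$ in the orthonormal Hermite basis, and take $Z=B_q/\sqrt q$. Then

$$\Gamma(s)=\sum_kb_k^2(s/q)^k \tag{9}$$

is strictly convex, because $u$ is not affine in $Z$. It satisfies $\Gamma(q)=q$. Its slope at $q$ is $\Lambda$ if $c>0$. The slope is infinite if $c\le0$, since $u$ then has a jump or a cube-root singularity. So $(q,u)$ is admissible exactly when the solution is stable. In that case $f>0$ on $[0,q)$, and in particular $m^2=f(0)>0$.

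If a stable solution exists, it follows that $e=\max F$. Every Parisi state then has $u=u^*$ up to sign. Thus $G>0$ on $[0,q)$, and (4) gives $\gamma=0$. Conversely, a Parisi state with $\gamma=0$ solves (2) by (5). It is admissible, hence stable.

Now let $J_0>1$. By Lemma 5, $u^*$ is continuous in $a$. Since $0<\chi\le1$, it has $c\ge1$ and $\Lambda<1$ for $a\le-2$, whereas $c<0$ for $a\ge0$. Let $a_{\rm sg}$ be the infimum of the gains at which it is not stable.

At $a_{\rm sg}$, Fatou's lemma gives $\Lambda\le1$, which rules out $c=0$. If $\Lambda<1$ there, stability would persist beyond $a_{\rm sg}$. So the solution is marginal and $-2<a_{\rm sg}<0$.

By the implicit function theorem, $\Lambda$ is analytic on a neighborhood of $(a_0,a_{\rm sg}]$. It is not identically $1$, so the zeros of $\Lambda-1$ are isolated. Hence $\Lambda>1$ immediately above $a_{\rm sg}$. ∎

The same Fatou argument shows that every boundary point of the stable region with $a>a_0$ is marginal.

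### B. Soft spin-glass phase

The proof of Theorem 2 rests on one inequality, established in Appendix C.

**Lemma 6.** At a marginal RS solution, with derivatives of $\Psi$ evaluated at $\sqrt qZ+J_0m$,

$$\mathbb E\Big[(\Psi'''')^2-6\frac{(\Psi''')^4}{(\Psi'')^2}\Big]>0. \tag{10}$$

The integrand is also positive at $x=0$ for every $c>0$, since $\Psi'''(0)=0$ and $\Psi''''(0)=-6/c^4$.

*Proof of Theorem 2.* Take any sequence of Parisi states with $\gamma\ne0$ and $h\ge0$ whose parameters converge to the given point. It suffices to prove the conclusions eventually along a subsequence.

**Step 1: $S$ shrinks to $q$, and $c-\|\gamma\|_1$ stays bounded below.** If the limiting gain is $-2$ and the limiting coupling is at most $1$, then $e\to0$. Hence $q,h\to0$ by Proposition 4(b). By (6), $c-\|\gamma\|_1\ge-a-1\to1$.

At a marginal point, $e$ is continuous and its limit is $\max F$. So the variables $u$ form a maximizing sequence for the limiting $F$, and $u-u^*(B_q/\sqrt q)\to0$ in $L^2$. Thus $q$ and $h$ converge, and $\Gamma$ converges uniformly to (9). The limiting $G$ is positive on $[0,q)$, so (4) gives $q-\min S\to0$. The first identity in (5) now shows that $\chi+\|\gamma\|_1$ tends to the RS value of $\chi$. Therefore $c-\|\gamma\|_1$ tends to the RS stiffness, which is positive.

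In both cases $c>0$, and the derivative bounds of Proposition 4(c) hold uniformly on $[0,q]$.

**Step 2: $\gamma$ stays bounded.** Itô's formula gives

$$d\Phi_2=-\gamma\Phi_2^2\,ds+\Phi_3\,dB,\qquad d\Phi_3=-3\gamma\Phi_2\Phi_3\,ds+\Phi_4\,dB. \tag{11}$$

Hence $\Gamma''=\mathbb E[\Phi_3^2-2\gamma\Phi_2^3]$ almost everywhere. Since $\mathbb E\Phi_2^3\ge(\Gamma')^{3/2}$, there is a uniform $M$ such that $\Gamma''<0$ whenever $\gamma>M$ and $\Gamma'\ge1/2$.

Suppose $\gamma(s_1)>M$ for some $s_1\in S$. Starting from $\Gamma'(s_1)\le1$, we get $\Gamma'<1$ on $(s_1,q)$. This contradicts $f(s_1)=f(q)=0$. Thus $\gamma\le M$, and Step 1 gives $\|\gamma\|_1\to0$.

Along a subsequence, $c$ converges to a positive limit, which is the RS stiffness in the marginal case. For $s\in[\min S,q]$, the variable $X_s$ converges in law to the RS field, or to $0$ in the other case. Also $\Phi(s,\cdot)\to\Psi$ locally uniformly. The bounds up to order five extend this convergence to four derivatives.

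**Step 3: $S$ has no gaps.** Suppose $(s_0,s_1)$ is disjoint from $S$, with $s_0\in S$ and $s_1\in S\cup\{q\}$. By (4) and (7), $f=0$ and $\Gamma'\le1$ at both ends. So $\Gamma'$ has average $1$ on the interval, and attains its maximum at an interior point. There $\Gamma'''\le0$.

On the interval $\gamma$ is constant, and (11) gives

$$\Gamma'''=\mathbb E\big[\Phi_4^2-12\gamma\Phi_2\Phi_3^2+6\gamma^2\Phi_2^4\big].$$

Pass to the limit using Step 2, and minimize the integrand pointwise over $\gamma$. The limit is at least the left side of (10), or at least $36/c^8$ when $q\to0$. Both are positive, a contradiction.

Hence $S=[s_{\min},q)$. Since $f=0$ on $S$, we have $\Lambda=\Gamma'(q)=1$, and (8) gives (3). Finally, by Theorem 1, $\gamma\ne0$ immediately above $a_{\rm sg}$. ∎

### C. Large ferromagnetic coupling

At marginal points, as $J_0\to\infty$,

$$a\sim-\frac1{3J_0},\qquad c\sim\frac{\pi}{6J_0}\,e^{1/9-J_0^2}. \tag{12}$$

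To derive this, write $u=\sqrt q\,v$ and $\eta=J_0\mathbb Ev\le J_0$. Then $qv^3+cv=Z+\eta$ and $\mathbb Ev^2=1$. Marginality gives $c\le1$. Jensen's inequality and (B3) give

$$\frac1{3q+c}\le\chi\le\frac1{J_0},\qquad q+c\le\mathbb E[v(Z+\eta)]\le\sqrt{1+\eta^2}.$$

So $q$ and $\eta$ are both of order $J_0$.

The event $|Z|>\eta/2$ has exponentially small probability. Off this event, $dv/dZ=Y$ is of order $1/J_0$. It follows that $v\to1$, $q\sim\eta\sim J_0$, $\chi\sim1/(3J_0)$ and $\operatorname{Var}v\sim1/(9J_0^2)$. Therefore

$$\eta^2=J_0^2(1-\operatorname{Var}v)=J_0^2-\tfrac19+o(1).$$

With $\phi$ the standard Gaussian density, marginality reads

$$1=\int\frac{\phi(qv^3+cv-\eta)}{3qv^2+c}\,dv .$$

The region $|v|>1/J_0$ contributes $o(1)$. In the remaining region the numerator is $\phi(\eta)e^{O(c+1/J_0)}$. This first shows that $c$ is exponentially small, and then that $\pi\phi(\eta)/\sqrt{3qc}\to1$. Equation (12) follows.

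At $J_0=1.75$, where [4] reports a direct transition, the asymptotic expression for $c$ is already about $0.016$. The condition $c=0$ is therefore hard to distinguish numerically from the true transition.

## VII. Annealed optimization dynamics

Let $D(x)=(E(x)-\min E)/N$. Appendix D shows that nearly optimal configurations lie in two convex basins.

**Lemma 7.** Suppose the RS solution has $c>0$ and $\Lambda<1$. There are $\delta,\varepsilon_1>0$, and for each $\ell>0$ an $\varepsilon>0$, such that with probability tending to one:

1. $H(x)\succeq\delta$ whenever $D(x)\le\varepsilon_1$;
2. $\min_\pm\|x\mp x'\|\le\ell\sqrt N$ whenever $D(x),D(x')\le\varepsilon$.

*Proof of Theorem 3.* Let $x^*$ be a global minimum and let $D(x)\le\varepsilon$. Choose the sign of $x^*$ so that $\|x-x^*\|\le\ell\sqrt N$. Since $H\succeq-K$ everywhere, $D\le\varepsilon+K\ell^2$ on the segment joining them. For small $\ell$ and $\varepsilon$, this is below $\varepsilon_1$, so $E$ is $\delta$-strongly convex on the segment. Consequently

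$$\frac\delta2\|x-x^*\|^2\le ND(x)\le\frac{\|\nabla E(x)\|^2}{2\delta}. \tag{13}$$

On $\{D\le1\}$ we have $\|x\|^2\le KN$. A change $\Delta a$ of the gain thus changes $D$ by at most $K|\Delta a|$, and $H$ by $|\Delta a|$. A finite cover makes (13) uniform on $[a_1,a_2]$, with smaller constants. This proves part 1.

At gain $a_1$, the matrix $A=H(0)$ has one negative eigenvalue and all others positive [16]. Let $x\ne0$ be a critical point and put $L=A+\operatorname{diag}(x_i^2)$. Then $Lx=0$. Since $L\succeq A$, the second lowest eigenvalue of $L$ is positive, so $L\succeq0$ with kernel spanned by $x$. The identity

$$E(x')-E(x)=\tfrac12x'\cdot Lx'+\tfrac14\sum_i(x_i'^2-x_i^2)^2$$

shows that $\pm x$ are the global minima. The only other critical point is the saddle at $0$, whose stable manifold has measure zero. This proves part 2.

Wait at $a_1$ until $D\le r$. During the ramp, as long as $D\le\varepsilon$, (13) gives $\dot D\le-2\delta D+Kr$. For small $r_0$, this keeps $D\le Kr\le\varepsilon$ at all times. Once the gain is fixed, $D$ decays exponentially. Equation (13) converts both statements into part 3. ∎

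## VIII. Outlook

With a hidden solution of strength $J_0>1$, annealing follows the exact global minimum until the replicon vanishes, regardless of the local minima at higher energy. When the ferromagnet ends, it always does so through a fully replica-symmetry-broken phase with extensively many soft modes.

Several questions remain open here. We have not shown that the soft phase fills the whole interval between $a_{\rm sg}$ and the onset of double wells, and our lower bound on its width is not explicit. By (8), what is missing is $\Lambda=1$ in every glassy state with $c>0$. We have also not excluded re-entrance of the RS phase, or isolated tangential zeros of $\Lambda-1$ below $a_{\rm sg}$. Theorems 1 and 2 allow for both, while Theorem 3 stops at the first zero. Finally, we have not estimated the initial waiting time in Theorem 3, or treated the dynamics inside the glass.

## Appendix A: Proof of Proposition 4

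### 1. Control representation

Define the Lagrangian

$$\mathcal L(u)=\mathbb E[u(h+B_q)-V(u)]+\frac\chi2f(q)+\frac12\int_0^q\gamma f\,ds ,$$

and let $X^u_s=h+B_s+\int_0^s\gamma u_t\,dt$. Itô's formula gives

$$\mathcal P-\mathcal L(u)=\mathbb E\big[\Psi(X^u_q)-uX^u_q+U(u)\big]+\frac12\mathbb E\int_0^q\gamma\,\big(u_s-\partial_x\Phi(s,X^u_s)\big)^2ds. \tag{A1}$$

Both terms are nonnegative. For step functions $\gamma$, where $\Phi$ is given by the Hopf-Cole recursion, this yields

$$\Phi(s,x)=\sup_u\mathbb E\Big[u(x+B_q-B_s)-U(u)+\frac12\int_s^q\gamma u_t^2\,dt\Big]. \tag{A2}$$

The right side is continuous in $\gamma\in L^1$ and defines $\Phi$ in general. It is even and convex in $x$, with growth $|x|^{4/3}$, so $|\partial_x\Phi|\le K(1+|x|^{1/3})$. Away from $s=q$, the function $\gamma$ is bounded, and interior parabolic estimates bound all spatial derivatives polynomially in $x$. Thus (A1) and (11) hold for general $\gamma$, and $X$ has all moments.

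The drift of $X$ points away from $0$. Tanaka's formula therefore gives $|X_q|\ge\beta_q-\min_{t\le q}\beta_t>0$ almost surely, for a Brownian motion $\beta$. So $\Psi$ is differentiable at $X_q$, and the martingale $\Phi_1$ converges to $u^\circ=\Psi'(X_q)$. Both terms of (A1) vanish at $u^\circ$. Hence $\mathcal P=\max\mathcal L$, $u^\circ_s=\Phi_1$ and $\Gamma'=\mathbb E\Phi_2^2$.

Every maximizing sequence for $\mathcal L$ is bounded in $L^4$ and converges to $u^\circ$ in $L^2$. Indeed, the second term of (A1) and a localized Gronwall argument give $X^u_s\to X_s$ in probability for $s<q$. Integrability of $\gamma$ extends this to $s=q$. The first term then forces $u\to u^\circ$.

It follows that the derivative of $\max\mathcal L$ is obtained by evaluating the perturbation at $u^\circ$. We use this for changes of the multipliers, and for adding $\mathbb E\varphi(u)$ with $\varphi$ bounded and Lipschitz.

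### 2. Duality

Identify $(\chi,\gamma)$ with the finite measure $\varpi=\chi\delta_q+(q-t)\,d\gamma(t)$ on $[0,q]$. The multiplier terms in $\mathcal L$ equal $\frac12\int g\,d\varpi$, where $g(t)=G(t)/(q-t)$ is continuous on $[0,q]$.

The test variable $u=\sqrt{q+1}$ gives $\mathcal P\ge\frac12\|\varpi\|-K$. Since $\mathcal P$ is weakly lower semicontinuous, its minimum is attained.

Mixing two variables $u$ by a coin tossed at time $0$ mixes $\mathcal L$ linearly. Ky Fan's minimax theorem [20], applied on $\{\|\varpi\|\le R\}$ with $R$ large, gives

$$W=\sup_u\Big\{\mathbb E[u(h+B_q)-V(u)]-\frac R2\max_t(-g(t))_+\Big\}.$$

Near-maximizers are bounded in $L^4$ and satisfy $g\ge-K/R$. The average of $s$ over $[t,q]$ is at least $q/2$, so multiplying $u$ by $1+O(1/R)$ makes it admissible. Letting $R\to\infty$,

$$W(q,h)=\sup_{(q,u)\ \rm admissible}\mathbb E[u(h+B_q)-V(u)]. \tag{A3}$$

Clipping and rescaling show that bounded $u$ suffice. Optimizing over $h$ gives $\sup(W-h^2/2J_0)=\sup\mathcal E=:e$.

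To see that $e>0$, take $u=B_q$ if $J_0\le1$, and $u=\sqrt{q(1-J_0^{-2})}+B_q/J_0$ otherwise. Both are admissible, with $\mathcal E=q(a-a_0)/2-O(q^2)$.

### 3. Finite systems

We use the zero-temperature formula of [7, Sec. 2]. For continuous $\varphi$ and $q\le M^2$, it states that

$$\lim_{\epsilon\downarrow0}\lim_{N\to\infty}\frac1N\mathbb E\max_{\substack{x\in[-M,M]^N\\ |\|x\|^2/N-q|<\epsilon}}\Big\{\tfrac12x\cdot Jx+\sum_i\big(hx_i-V(x_i)+\varphi(x_i)\big)\Big\}=\inf_{\chi\in\mathbb R,\,\gamma}\mathcal P^M. \tag{A4}$$

Here $\mathcal P^M$ is $\mathcal P$ with terminal condition $\max_{|y|\le M}[xy-U(y)+\varphi(y)]$. By the control representation, $\mathcal P^M=\sup_{|u|\le M}[\mathcal L(u)+\mathbb E\varphi(u)]$. Gaussian concentration makes (A4) an almost sure statement. Countable dense families of windows, fields and test functions cover all parameter values at once.

*Lower bound.* Let $(q,u)$ be admissible with $u$ bounded, and set $q'=\mathbb Eu^2\ge q$. Then $(q',u)$ is admissible, has the same value, and satisfies $f(q')=0$. For every real $\chi$ and every $\gamma$, the value $\mathbb E[u(h+B_{q'})-V(u)]$ is therefore at most $\mathcal P^M$ with $\varphi=0$. Combining (A4) with $J_0m^2/2\ge hm-h^2/2J_0$ gives $\liminf(-\min E/N)\ge e$.

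*Upper bound and spin law.* Global minima satisfy $\sum_i x_i^4\le KN$, because $E\le0$ and $\|J\|\le3$. Along a subsequence let their empirical laws converge to $\mu$. Put $q=\int x^2d\mu$, which is positive since $e>0$, and $h=J_0\int x\,d\mu$.

Clip the coordinates at a large level and rescale to restore the norm. This raises $E/N$ by an arbitrarily small amount, and changes the empirical law arbitrarily little. Then (A4) gives, for all multipliers and all bounded Lipschitz $\varphi$,

$$\limsup\Big(-\frac{\min E}N\Big)+\int\varphi\,d\mu\le\sup_u\big[\mathcal L(u)+\mathbb E\varphi(u)\big]-\frac{h^2}{2J_0}.$$

Taking $\varphi=0$ proves convergence to $e$ and optimality of $(q,h)$. Now take minimizing multipliers, replace $\varphi$ by $\pm\epsilon\varphi$, and differentiate at $\epsilon=0$. This gives $\int\varphi\,d\mu=\mathbb E\varphi(u^\circ)$, and proves (a).

### 4. Optimality conditions

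Varying $\varpi$ at a minimizer gives $g\ge0$ and $\int g\,d\varpi=0$. So $u=u^\circ$ is admissible, $G=0$ on $S$, and $u$ attains (A3). It follows that $(q,u)$ maximizes $\mathcal E$ and $h=J_0\mathbb Eu$.

Points of $S$ are minima of $G$, and $G''=1-\Gamma'$. This gives (4). At $s=0$ one also uses $f(0)\ge0$.

Brownian scaling maps $(q,u)$ to an admissible pair $(\theta^2q,\theta u)$. Stationarity at $\theta=1$ gives $e=\mathbb Eu^4/4$ and

$$2\mathbb E[uB_q]+h\,\mathbb Eu=\mathbb E[uV'(u)].$$

Insert $V'(u)=X_q+\chi u$, and use $\int\gamma f=\int G\,d\gamma=0$. The result is the first identity in (5).

By (11), $\frac d{ds}\mathbb E\Phi_2=-\gamma\Gamma'$. Since $f=0$ on $S$, we have $\int_0^s\gamma f'=\gamma(s)f(s)$. So the second identity in (5) holds with some constant in place of $\chi$. Integrate it over $[0,q]$ and use $\mathbb E[uB_q]=\int\mathbb E\Phi_2\,ds$. The first identity then shows that the constant is $\chi$. This proves (b), and hence (6).

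For (c), the functional in (A2) is $c_0$-strongly concave in $u\in L^2$. Thus $0\le\partial_x^2\Phi\le1/c_0$. For $k=3,4,5$, the drift of $\Phi_k$ is $-\gamma$ times the sum of $k\Phi_2\Phi_k$ and a polynomial in $\Phi_3,\dots,\Phi_{k-1}$. The terminal derivatives are bounded and $\|\gamma\|_1\le1$. The Feynman-Kac formula gives the bounds inductively, first for step functions $\gamma$ and then by approximation. ∎

## Appendix B: Uniqueness of the replica-symmetric solution

### 1. Reduction to one variable

Put $\xi=Z+\eta$. Then $F=\max_\eta F_\eta$, where

$$F_\eta(u)=\|u\|_2\,\mathbb E[u\xi]+\tfrac12(a-\eta^2/J_0)\mathbb Eu^2-\tfrac14\mathbb Eu^4 .$$

By symmetry take $\eta\ge0$, and let $R(\eta)=\max F_\eta$. It is optimal for $u$ to have the sign of $\xi$.

In terms of $\varrho=u^2$, the first term is the geometric mean of the concave functionals $\mathbb E\varrho$ and $(\mathbb E|\xi|\sqrt\varrho)^2$. So $F_\eta$ is strongly concave in $\varrho$. It has a unique maximizer, to which maximizing sequences converge.

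This maximizer is nonzero exactly when $2\sqrt{1+\eta^2}+a-\eta^2/J_0>0$. The condition defines a bounded interval of $\eta$, nonempty since $a>a_0$. On it the maximizer is $u=\sqrt q\,v$, characterized by

$$qv^3+cv=\xi,\qquad v\xi\ge0,\qquad\mathbb Ev^2=1,\qquad c+\mathbb E[v\xi]=\eta^2/J_0-a. \tag{B1}$$

Moreover $R'(\eta)=q(\mathbb Ev-\eta/J_0)$. Solutions of (2) with $m>0$ thus correspond to positive critical points of $R$ in this interval.

We show that $R''<0$ at each of them. There is then at most one, and it is the unique maximum. If there is none, the maximum is at $\eta=0$.

### 2. The second derivative

Let $M_j=\mathbb E[v^jY]$ and $\kappa=(qM_6+cM_4)/2q=\mathbb E[v^3\xi Y]/2q>0$. Dots denote derivatives in $\eta$. Away from $\xi=0$,

$$\dot v=Y(1-v\dot c-v^3\dot q).$$

When $c<0$, $v$ jumps at $\xi=0$, but $v^2$ and $v\xi$ do not. Differentiate the last two equations of (B1), and use $\mathbb Ev=3qM_3+cM_1$ and $1=3qM_4+cM_2$. At a critical point this gives

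$$M_2\dot c+M_4\dot q=M_1,\qquad M_4\dot c-\kappa\dot q=M_3 .$$

The coefficient matrix has the same form at every $\eta$ and is invertible. Solving,

$$\frac{d\,\mathbb Ev}{d\eta}=\partial_\eta\mathbb Ev-\frac{\kappa M_1^2+M_3(2M_1M_4-M_2M_3)}{\kappa M_2+M_4^2}, \tag{B2}$$

where $\partial_\eta$ is taken at fixed $q$ and $c$.

The measure $dv(\xi)$ is symmetric and unimodal, with an atom at $0$ if $c<0$. Its convolution with a Gaussian therefore decreases on the positive axis. So $\mathbb Ev$ is concave in $\eta\ge0$ at fixed $q,c$, and

$$\partial_\eta\mathbb Ev\le\mathbb Ev/\eta. \tag{B3}$$

At a critical point the right side is $1/J_0$. Since $M_1,M_3>0$, it remains to prove $M_2M_3\le2M_1M_4$.

### 3. A moment inequality

Let $v_0^2=\max(-c,0)/q$ and $t=v^2-v_0^2$. Fold the law of $\xi$ onto $\xi>0$, and use $Y\,d\xi=dv$. Let $\langle\cdot\rangle$ denote averages under the probability density

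$$\pi(t)\propto v\cosh(\eta\xi)\,e^{-\xi^2/2},\qquad t>0 .$$

With $b=\tanh(\eta\xi)/v$, we have

$$M_4/M_2=\langle v^2\rangle,\qquad M_3/M_1=\langle v^2b\rangle/\langle b\rangle .$$

The ratio $b/t$ is the product of $\tanh(\eta\xi)/\xi$ and $q+\max(c,0)/t$, so it decreases. Chebyshev's association inequality under the weight $t\pi$ gives $\langle tb\rangle/\langle b\rangle\le\langle t^2\rangle/\langle t\rangle$.

Next,

$$(\log\pi)'=\frac1{2v^2}-\frac12\frac{d\xi^2}{dt}\Big(1-\frac{\eta\tanh\eta\xi}{\xi}\Big).$$

The function $\xi^2$ is increasing and convex in $t$, and the last factor is increasing. So $(\log\pi)'$ is positive until that factor changes sign, and decreasing afterwards. Hence $\pi(t)e^{t/\langle t\rangle}$ is unimodal.

The difference between $\pi$ and the exponential density with the same mean therefore has signs $-,+,-$. Integrating it against the quadratic that vanishes at the two crossings gives $\langle t^2\rangle\le2\langle t\rangle^2$. Thus

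$$M_3/M_1\le v_0^2+2\langle t\rangle\le2M_4/M_2 .$$

This proves $R''<0$, and with it the nonsingularity of the Jacobian of (2).

Finally, $v$ is odd in $\xi$. For $\eta>0$, folding and Cauchy-Schwarz give

$$(\mathbb Ev)^2=(\mathbb E[v\tanh\eta\xi])^2\le\mathbb E\tanh^2\eta\xi=\mathbb E\tanh\eta\xi\le\tanh\eta^2<\eta^2 .$$

A positive critical point thus requires $J_0=\eta/\mathbb Ev>1$. This completes the proof of Lemma 5. ∎

## Appendix C: Proof of Lemma 6

Set $u=\sqrt{c/3}\,y$, $\xi=y+y^3/3$ and $w=1/(1+y^2)$. Then $\xi$ is Gaussian, with mean $\mu>0$ and variance $\sigma^2=3q/c^3$. The derivatives of $y$ with respect to $\xi$ are

$$y'=w,\qquad y''=-2yw^3,\qquad y'''=w^4(10-12w).$$

Up to a positive factor, the integrand of (10) is $w^8[1-12w(1-w)]$. The conditions $\Lambda=1$ and $\mathbb Eu^2=q$ give $\mathbb Ey^2=\sigma^2\mathbb Ew^2$.

### 1. Marginality limits the field

Let $\eta=\mu/\sigma$ and $\theta=\mu/\sigma^2$. The first Hermite coefficient gives $\operatorname{Var}y\ge\sigma^2(\mathbb Ew)^2$, and (B3) gives $\mathbb Ey\ge\mu\,\mathbb Ew$. Hence

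$$(1+\eta^2)(\mathbb Ew)^2\le\mathbb Ew^2\le\mathbb Ew ,$$

so $\mathbb Ew\le1/(1+\eta^2)$. Jensen's inequality gives $\mathbb Ew\ge1/(1+\mathbb Ey^2)$. Therefore

$$\eta^2\le\mathbb Ey^2=\sigma^2\mathbb Ew^2\le\frac{\sigma^2}{1+\eta^2},\qquad\text{that is,}\qquad\theta^2\le\frac1{1+\eta^2}.$$

The density of $|\xi|$ is $P(\xi)\propto\cosh(\theta\xi)e^{-\xi^2/2\sigma^2}$. If $\eta\le1$, it decreases. If $\eta>1$, then $\theta<1/\sqrt2$. In either case $P/g$ decreases, where $g=\cosh(\xi/\sqrt2)$.

Since $d\xi=dy/w$, integration by parts reduces (10) to

$$\int_0^Tk\,g\,dy>0\quad\text{for all }T>0,\qquad k=w^7[1-12w(1-w)]. \tag{C1}$$

### 2. The remaining integral

On $y>0$ the function $k$ has signs $+,-,+$. Its second zero $y_2$ lies in $(3,\sqrt{10})$, and $k\ge-2w^7$ everywhere. It suffices to check $T=y_2$, where

$$\int_0^{y_2}kg\,dy\ge\int_0^{y_2}k\,dy-2\int_0^{\sqrt{10}}w^7(g-1)\,dy .$$

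We use $\int_0^\infty w^n\,dy=\frac\pi2\binom{2n-2}{n-1}4^{1-n}$. It gives $\int_0^\infty k\,dy=561\pi/16384>0.1075$. The tail beyond $y_2$ is less than $\int_3^\infty y^{-14}dy<10^{-7}$.

On $[0,2]$ we have $\xi/\sqrt2<3.3$. The function $(\cosh z-1)/z^2$ increases, and is less than $1.2$ at $z=3.3$. So $g-1\le0.6\,\xi^2\le0.6\,y^2/w^2$. This range contributes at most

$$1.2\int_0^\infty(w^4-w^5)\,dy=1.2\cdot\frac{5\pi}{256}<0.074 .$$

On $[2,\sqrt{10}]$ we have $w^7g\le w^7e^{\xi/\sqrt2}$, and the latter is log-convex in $y$. Its endpoint values are at most $e^{3.3}/5^7$ and $e^{9.7}/11^7$, both below $10^{-3}$. This range contributes less than $0.003$.

Since $0.107-0.074-0.003>0$, (C1) follows. ∎

## Appendix D: Proof of Lemma 7

### 1. A two-replica comparison

For $\mathbf y\in\mathbb R^{N\times2}$, let $Q=\mathbf y^T\mathbf y/N=CC^T$ with $C$ the Cholesky factor. Compare the Gaussian processes

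$$\tfrac12\operatorname{tr}(\mathbf y^TJ\mathbf y)\qquad\text{and}\qquad\sum_i\mathbf y_i\cdot C\mathbf g_i ,$$

where the $\mathbf g_i$ are independent standard Gaussians in $\mathbb R^2$. For two points, put $R=\mathbf y^T\mathbf y'/N$. The increment variance of the second process exceeds that of the first by

$$N\Big[\|R-CC'^T\|_F^2+\tfrac12\|Q\|_F^2+\tfrac12\|Q'\|_F^2-\|CC'^T\|_F^2\Big]\ge0 .$$

The inequality holds because $\|CC'^T\|_F^2=\operatorname{tr}(C^TC\,C'^TC')$ and $\|C^TC\|_F=\|Q\|_F$.

By the Sudakov-Fernique inequality, replacing the first process by the second can only increase an expected maximum, even after a deterministic function is added. We apply this on sets with $\|\mathbf y\|_F^2\le KN$, where the maximum concentrates.

The empirical law of the $\mathbf g_i$ converges in quadratic Wasserstein distance. The normalized maximum is therefore asymptotically bounded by the corresponding supremum over random variables defined jointly with a standard Gaussian pair $(Z_1,Z_2)$. By symmetry we restrict to configurations with nonnegative magnetization.

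### 2. Clustering

Take $\mathbf y=(x,x')$ with $\|x-x'\|\ge\ell\sqrt N$. The comparison bounds $-(E(x)+E(x'))/N$ by the supremum of

$$F(u;Z_1)+F\big(u';\tau Z_1+\sqrt{1-\tau^2}Z_2\big),\qquad\tau=\frac{\mathbb E[uu']}{\|u\|_2\|u'\|_2},$$

over $\|u-u'\|_2\ge\ell$. If this supremum were $2e$, Lemma 5 would give $\tau q=\sum_kb_k^2\tau^k$ in the limit.

The right side is strictly larger for $0\le\tau<1$, by (9). For $\tau<0$ it is at least $b_0^2+\tau(q-b_0^2)>\tau q$. So $\tau=1$, contradicting $\|u-u'\|_2\ge\ell$. This proves part 2.

### 3. Curvature

Take $\mathbf y=(x,\sqrt\kappa\,v)$ with $\|v\|^2=N$. The comparison bounds $-[E(x)+\frac\kappa2v\cdot H(x)v]/N$ by $\sup[F(u)+\kappa\mathcal Q(u,v)]$ over $\mathbb Ev^2=1$. With $q=\mathbb Eu^2$ and $r=\mathbb E[uv]$,

$$\mathcal Q=\frac r{\sqrt q}\mathbb E[vZ_1]+\sqrt{1-\frac{r^2}q}\,\mathbb E[vZ_2]+\frac{J_0}2(\mathbb Ev)^2-\frac12\mathbb E[V''(u)v^2].$$

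This functional is bounded above. We claim that $\limsup\mathcal Q\le-2\delta<0$ whenever $F(u)\to e$. For small $\kappa$, the supremum is then at most $e-\kappa\delta$. This gives $v\cdot H(x)v\ge\delta N$ whenever $D(x)\le\kappa\delta/4$, which is part 1.

To prove the claim, take $\omega$ slightly larger than $\chi$. By (8), $\zeta(\omega)>0$, and also $\omega+a<0$. With $q$ now the RS value and $r=\mathbb E[u^*\varphi]$, define

$$\mathcal B_\omega(\varphi)=\frac{2r}{\sqrt q}\mathbb E[\varphi Z_1]-\frac{\omega r^2}q+J_0(\mathbb E\varphi)^2+\frac{(\mathbb E[\varphi Z_2])^2}\omega-\mathbb E\big[(V''(u^*)-\omega)\varphi^2\big].$$

This form splits between $\varphi_1=\mathbb E[\varphi|Z_1]$ and $\varphi_\perp=\varphi-\varphi_1$.

On $\varphi_\perp$, Cauchy-Schwarz gives

$$(\mathbb E[\varphi_\perp Z_2])^2\le(\omega-\zeta(\omega))\,\mathbb E\big[(V''(u^*)-\omega)\varphi_\perp^2\big].$$

So this part is uniformly negative.

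On $\varphi_1$, the form $\mathcal B_\chi$ is the second variation of $F$ at its maximizer, and is nonpositive. A null vector would give a nonzero solution of the linearization of (2), which Lemma 5 excludes. The form equals $-\mathbb E[\varphi_1^2/Y]$ plus a finite-rank term, with $1/Y\ge c$, so it is uniformly negative. This persists for $\omega$ near $\chi$. Hence $\mathcal B_\omega(\varphi)\le-\delta'\mathbb E\varphi^2$ for some $\delta'>0$.

If $F(u)\to e$, then $u-u^*(Z_1)\to0$ in $L^2$. Choose events $A$ of probability tending to one on which $V''(u)-V''(u^*)\to0$ uniformly. The part $v1_{A^c}$ contributes $o(1)$ to every linear term of $\mathcal Q$. Use $V''\ge-a$ on $A^c$, together with

$$2\sqrt{1-r^2/q}\;\mathbb E[vZ_2]\le\omega(1-r^2/q)+(\mathbb E[vZ_2])^2/\omega .$$

We obtain

$$2\mathcal Q\le\mathcal B_\omega(v1_A)+(\omega+a)\,\mathbb E[v^21_{A^c}]+o(1)\le-\min(\delta',-\omega-a)+o(1).$$

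This proves the claim. ∎
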